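\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\title{Integrable families of Riccati equations: the stationary KdV
hierarchies and the maximal number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We find all families $u'+u^2=\lambda^n+\lambda^{n-1}V_{n-1}+\cdots+V_0$ that
are integrable by quadratures. For odd $n$ they are exactly the stationary
solutions of the coupled KdV hierarchy, and for even $n$ there is one further
class. For any family linear in $r$ parameters we prove that a variety of
integrable parameter values has dimension at most $(r+1)/2$. When $r>1$,
equality characterizes the Heine--Stieltjes equations.
\end{abstract}

This paper studies when a family of Riccati equations
\begin{equation}\label{ric}
u'+u^2=f
\end{equation}
is integrable by quadratures. The right-hand side is one of
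\begin{align}
f&=\lambda^n+\lambda^{n-1}V_{n-1}(x)+\cdots+V_0(x),\qquad n\ge1,\label{one}\\
f&=V_0(x)+c_1V_1(x)+\cdots+c_rV_r(x).\label{many}
\end{align}
The parameters $\lambda,c_j$ are complex, and the $V_j$ are arbitrary analytic
functions. In (\ref{many}) we assume that $V_1,\dots,V_r$ are linearly
independent. For (\ref{one}) we obtain a necessary and sufficient condition,
valid for every $n$ (statement I). For (\ref{many}) we show that an integrable
subfamily has at most $(r+1)/2$ parameters, and at most one if it has a
polynomial Lie symmetry of the form (\ref{sym}) below (statement II). We then
find all families that attain the bound (statement III).

Our starting point is the Lie symmetry method of Zhdanov \cite{zhd}.
Equation (\ref{ric}) admits the operator
\begin{equation}\label{sym}
X=a\frac{\partial}{\partial x}+\Bigl(\frac{a''}{2}-a'u\Bigr)
\frac{\partial}{\partial u}
\end{equation}
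exactly when
\begin{equation}\label{J}
a'''-4fa'-2f'a=0
\end{equation}
(in \cite{zhd} this equation is printed with the opposite sign of $f$). Then
$R=a'^2-2aa''+4fa^2$ does not depend on $x$, and (\ref{ric}) has the solutions
\begin{equation}\label{pm}
u_\pm=\frac{a'\pm\sqrt R}{2a}.
\end{equation}
Taking $a$ polynomial of degree $N$ in $\lambda$, Zhdanov obtained sufficient
conditions for the integrability of (\ref{one}) when $N=1$ or $n=1$. For $n=1$
they are the stationary KdV equations. That case goes back to Drach
\cite{drach}. Its Galois theory is developed in \cite{beg,bre,mrz}, and we
regard statement I as known for $n=1$. For general $n$, polynomial solutions
of (\ref{J}) define the stationary coupled KdV equations \cite{af}; see also
\cite{ks}. Integrable loci in families with rational coefficients were studied
by Singer \cite{singer}. For polynomial and Laurent polynomial $f$ they are
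described in \cite{abv1,abv2} by Kovacic's algorithm, and \cite{abv1} bounds
their dimension from below. These methods use the singular points in $x$. We
assume nothing about those points, and use large values of the parameters
instead.

Fix a differential field $K_0$ of meromorphic functions that is countably
generated over $\C$ and contains $x$ and the $V_j$. It may contain other
functions of $x$ that one wishes to treat as known. Let $K$ be its algebraic
closure. Equation (\ref{ric}) is called \emph{integrable by quadratures} if it
has a solution in a field obtained from $K_0$ by successively adjoining
integrals, exponentials of integrals and algebraic elements. By Liouville's
theorem, this holds if and only if (\ref{ric}) has a solution in $K$
\cite[Chapters 1 and 4]{ps}. Let $S$ be the set of parameter values for which
it holds.

For an irreducible subvariety $Z$ of the parameter space put
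$K[Z]=K\otimes_\C\C[Z]$. Let $Z_K$ be the corresponding variety over $K$ and
$K(Z)$ its function field. The prime acts on the factor $K$. A solution of
(\ref{ric}) in the algebraic closure of $K(Z)$ will be called a \emph{generic
solution on $Z$}.

We begin by relating $S$ to generic solutions. The field $K_0$ is the fraction
field of an algebra $\bigcup W_k$, where $W_1\subset W_2\subset\cdots$ are
finite-dimensional $\C$-spaces. Let $S_k$ be the set of parameter values for
which some polynomial $\Phi(y)$, of degree between $1$ and $k$ and with
coefficients in $W_k$, divides $\Phi'+(f-y^2)\Phi_y$ in $K_0[y]$. Every root
of such a $\Phi$ solves (\ref{ric}), and the minimal polynomial of a solution
has this divisibility property. Hence $S=\bigcup S_k$. For a fixed degree,
divisibility is a finite system of polynomial equations in the parameters and
the coordinates of $\Phi$, so $S_k$ is constructible. If $S_k\cap Z$ is
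Zariski dense in $Z$, this system is solvable over the algebraic closure of
$\C(Z)$, and we get a generic solution on $Z$. Since $\C$ is uncountable,
\emph{a generic solution exists if $Z\subset S$, and also if $Z$ is a curve
with uncountably many points in $S$.}

Consider (\ref{ric}) in a field of Puiseux series in $t$, differentiated
coefficientwise, and let $v$ be the order in $t$. Since $v(u')\ge v(u)$,
\begin{equation}\label{val}
v(u)\ge0\ \text{ if }\ v(f)\ge0,\qquad v(u)=\tfrac12v(f)\ \text{ if }\ v(f)<0.
\end{equation}
Let $Z$ be a curve, and expand a generic solution at a place above a point of
$Z$. By (\ref{val}) it has no pole, and its constant term solves (\ref{ric})
at that point. Thus \emph{a curve carrying a generic solution lies in $S$.}
Every point of $\overline{S_k}\setminus S_k$ lies on a curve in which $S_k$ is
dense. Therefore $S=\bigcup\overline{S_k}$ is a countable union of closed
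algebraic varieties.

From now on let $Z$ have dimension $d\ge1$ and carry a generic solution. We
expand at infinity. For (\ref{one}) take $t=1/\lambda$. For (\ref{many}) let
$\bar Z$ be the closure of $Z$ in $\PP^r$, and let $Y$ be any component of its
part at infinity, so that $\dim Y=d-1$. Let $D$ be a prime divisor above $Y$
on the normalization of $\bar Z$, with uniformizer $t$. Then
$K(Z)\subset K(D)((t))$ and
\begin{equation}\label{lead}
f=\ell\,t^{-k}+\cdots,\qquad k>0,\qquad \ell=e_1V_1+\cdots+e_rV_r\ne0,
\end{equation}
where $e_j\in\C(D)$ and $(e_1:\dots:e_r)$ is the generic point of $Y$. For
both families $v(f)<0$. Two distinct solutions satisfy
$u_1+u_2=-(u_1-u_2)'/(u_1-u_2)$, so $v(u_1+u_2)\ge0$. Three distinct solutions
would thus give $v(u_1)\ge0$, contrary to (\ref{val}). This leaves two cases:
\begin{enumerate}
\item[(a)] there are exactly two generic solutions $u_\pm$;
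\item[(b)] there is exactly one generic solution $u$. It is then
Galois invariant, so $u\in K(Z)$.
\end{enumerate}

Consider case (a), and put $a=1/(u_+-u_-)$. Then $u_\pm=(a'\pm1)/2a$, which
gives $R=1$ and, after differentiation, (\ref{J}). The function $b=a^2$ is
Galois invariant and so lies in $K(Z)$. In terms of $b$, equation (\ref{J})
reads
\begin{equation}\label{b}
4b^2b'''-6bb'b''+3b'^3=16b^2(fb)'.
\end{equation}
Take a smooth principal open subset of $Z$. Call a prime divisor of its
extension to $K$ \emph{movable} if it is not defined over $\C$. If $\pi$ is a
uniformizer of a movable divisor, then $\pi'$ is a unit there. Indeed,
otherwise the ideal of the divisor would be differential, and a differential
ideal of $K\otimes_\C A$ is generated by elements of $A$. If $b$ has order $j$
along a movable divisor, the terms of order $3j-3$ in (\ref{b}) give
\[
j(j-2)(j-4)=0.
\]
So $b$ has no movable poles, and its movable zeros have even order. In
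particular, $wb\in K[Z]$ for some nonzero $w\in\C[Z]$.

Suppose that $Z$ is a curve. On its smooth complete model,
$\operatorname{div}b=2\Delta+\Delta_0$ with $\Delta_0$ defined over $\C$. The
halves of a complex point of the Picard variety are complex points. Hence
$\Delta=\Delta_1+\operatorname{div}\tilde a$, with $\Delta_1$ defined over
$\C$ and $\tilde a\in K(Z)$. After scaling $\tilde a$ by an element of $K$ we
have $b/\tilde a^2\in\C(Z)$. So $\tilde a$ solves (\ref{J}) and has no movable
poles, and multiplying by an element of $\C[Z]$ puts it in $K[Z]$.

Conversely, for any $Z$, a nonzero solution $a\in K[Z]$ of (\ref{J}) has
$R\ne0$, because the term $4fa^2$ dominates at infinity. Then (\ref{pm}) gives
two generic solutions. Thus \emph{a symmetry (\ref{sym}) with
$0\ne a\in K[Z]$ implies case (a), and on a curve it is equivalent to
case (a).}

We can now settle the family (\ref{one}), for which $Z$ is the $\lambda$-line.
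In case (a) we have a solution $a\in K[\lambda]$ of (\ref{J}), of degree $N$,
say. The coefficient of $\lambda^{N+n}$ in (\ref{J}) shows that its leading
coefficient is constant, and we take it to be $1$. The equation
\[
g'^2-2gg''+4fg^2=4\lambda^n
\]
has a unique solution $g=1+g_1\lambda^{-1}+\cdots$. Its coefficients are found
recursively and are differential polynomials in the $V_j$. By uniqueness,
$a=g\sqrt{R/4\lambda^n}$, where $R\in\C[\lambda]$. Hence
\begin{equation}\label{kdv}
(D_x^3-4fD_x-2f')\,(Cg)_+=0
\end{equation}
for a monic polynomial $C\in\C[\lambda]$ of degree $N$, where $+$ denotes the
polynomial part in $\lambda$. This is the $N$th stationary equation of the
$n$-component coupled KdV hierarchy \cite{af}. Conversely, (\ref{kdv}) gives
the generic solutions (\ref{pm}) with $a=(Cg)_+$.

In case (b) we have $u\in K(\lambda)$. By (\ref{val}), $n$ is even, the
polynomial part of $u$ is $p=\pm\lambda^{n/2}+\cdots$, and $u$ has no pole at
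a complex value of $\lambda$. At a pole $\lambda=\mu$ with $\mu'\ne0$, the
leading terms of $u'$ and $u^2$ cancel only if the pole is simple with residue
$-\mu'$. So
\begin{equation}\label{u}
u=p(x,\lambda)-\sum_{i=1}^N\frac{\mu_i'}{\lambda-\mu_i}
\end{equation}
with distinct $\mu_i(x)$. For such a function, $u'+u^2$ has only simple poles.
Their residues vanish exactly when
\begin{equation}\label{gold}
\mu_i''+2p(x,\mu_i)\mu_i'=2\sum_{j\ne i}\frac{\mu_i'\mu_j'}{\mu_i-\mu_j},
\qquad i=1,\dots,N,
\end{equation}
which is a forced version of Calogero's goldfish system \cite{cal}. In that
case
\begin{equation}\label{fb}
f=p'+p^2-2\sum_{i=1}^N\mu_i'\,\frac{p(x,\lambda)-p(x,\mu_i)}{\lambda-\mu_i}.
\end{equation}
Conversely, choose the $n/2$ lower coefficients of $p$ arbitrarily and solve
(\ref{gold}). Then (\ref{fb}) has the form (\ref{one}), and (\ref{u}) solves
(\ref{ric}). By (\ref{ric}), the Laurent coefficients of $u$ at
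$\lambda=\infty$ are differential polynomials in the $V_j$. A rational
function with Laurent coefficients in $K_0$ lies in $K_0(\lambda)$, so $u$ is
a generic solution. We have proved the following.

\medskip\noindent{\bf I.} {\it The family (\ref{one}) is integrable by
quadratures either for all $\lambda$ or for at most countably many $\lambda$.
The first alternative holds if and only if, for some $N\ge0$, either the $V_j$
satisfy a stationary coupled KdV equation (\ref{kdv}), or $n$ is even and $f$
is given by (\ref{gold}), (\ref{fb}).}\medskip

So the polynomial Ansatz of \cite{zhd} is exhaustive for every odd $n$. It is
not exhaustive for any even $n$. For example, $f=(\lambda^{n/2}+x)^2+1$ has
the form (\ref{fb}) with $N=0$. Here $(Cg)_+$ is a nonzero polynomial in $x$,
and (\ref{kdv}) fails in the top degree in $x$. The word ``countably'' cannot
be replaced by ``finitely'': the equation with $f=\lambda^n+x^2$ is
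classically integrable exactly when $\lambda^n$ is an odd integer.

We turn to the family (\ref{many}), and show first that \emph{case (a) forces
$d=1$.} The argument is an algebraic form of Zalcman's rescaling \cite{zal},
applied at a turning point. Suppose that $d\ge2$. Equation (\ref{b}) is
homogeneous in $b$, so we may assume $0\ne b\in K[Z]$. Since $V_1,\dots,V_r$
are linearly independent, the hyperplane $f=0$ of $\PP^r_K$ contains no
complex point at infinity. It therefore contains no component $Y_K$, and it
cuts $Z_K$ in a nonempty set of pure dimension $d-1$. Let $H$ be a component
of this set. Since $\dim H\ge1$, there is a discrete valuation $v_H$ of
$K(H)$, trivial on $K$, that is negative on some $c_j$. The Taylor map
\[
K[Z]\to K(H)[[\xi]],\qquad
y\mapsto\hat y=\sum_{k\ge0}y_k\xi^k,\qquad y_k=\frac{y^{(k)}|_H}{k!},
\]
is a ring homomorphism that takes the prime to $d/d\xi$. For each $y$ the
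numbers $v_H(y_k)$ are bounded below, because the $y_k$ lie in a
finite-dimensional $K$-space.

The Wronskian of $V_1,\dots,V_r$ is nonzero, so the $c_j|_H$ are $K$-linear
combinations of $1,f_0,\dots,f_{r-1}$. Hence $v_H(f_k)<0$ for some $k$, while
$f_0=0$. The kernel of the Taylor map is a prime ideal contained in the ideal
of $H$, which has height one. It does not contain $f$, so it is zero. Thus
$\hat b\ne0$.

In a finite extension of $K(H)$ choose $\varepsilon$ with
\[
v_H(\varepsilon)=\max_k\frac{-v_H(f_k)}{k+2}>0 .
\]
The series $\varepsilon^2\hat f(\varepsilon\xi)$ and $\hat b(\varepsilon\xi)$
satisfy (\ref{b}), and the valuations of their coefficients tend to
$+\infty$. For the first series the least valuation is zero. We arrange the
same for the second by dividing it by a suitable coefficient. Reducing modulo
the maximal ideal gives nonzero polynomials $\bar f(\xi)$, $\bar b(\xi)$ that
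satisfy (\ref{b}), with $\bar f(0)=0$. The right-hand side of (\ref{b}) then
has degree $3\deg\bar b+\deg\bar f-1\ge3\deg\bar b$. The left-hand side has
degree at most $3\deg\bar b-3$. This is a contradiction.

So for $d\ge2$ we are in case (b). Put $\nu=d-1=\dim Y$. Since $u\in K(Z)$,
the coefficient $\ell$ in (\ref{lead}) is a square in $K(D)$. We translate
this into geometry. Let $\Gamma\subset\PP^{r-1}$ be the Zariski closure of the
curve $x\mapsto(V_1:\dots:V_r)$. It is irreducible and lies in no hyperplane.
Its dimension $m\ge1$ is the transcendence degree over $\C$ of the field
generated by the ratios $V_i/V_j$. We regard points $e\in Y$ as hyperplanes in
this space, and claim that
\begin{equation}\label{T}
\parbox{0.8\textwidth}{\it there is a smooth dense open set
$\Gamma^0\subset\Gamma$ such that every $e\in Y$ passing through a point
$h\in\Gamma^0$ contains the tangent space to $\Gamma$ at $h$.}
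\end{equation}

To see this, assume $e_1\ne0$, and let $F$ be a component of
$Y_K\cap\{\sum e_jV_j=0\}$. The divisor $F$ has no complex points, so it lies
in no proper subvariety of $Y$ defined over $\C$. At its generic point,
therefore, $Y_K$ is smooth, the $e_j/e_1$ are regular, and the covering of $Y$
with function field $\C(D)(\sqrt{e_1})$ is unramified. The function $\ell/e_1$
becomes a square on this covering, so it vanishes along $F$ to order at least
two. Hence $\sum e_j\,\partial V_j=0$ on $F$ for every derivation $\partial$
of $K$ over $\C$. The vectors $(V_j)$ and $(\partial V_j)$ span the tangent
space to the cone over $\Gamma$ at $(V_j)$. So the property in (\ref{T}) holds
at the generic point of $\Gamma$. It is a constructible property, and so it
holds on a dense open set.

Next we use the argument of Palatini's lemma on secant varieties. Take general
points $h_1,\dots,h_\nu\in\Gamma$, and let $L_i\subset\C^r$ be the sum of the
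tangent spaces to the cone at $h_1,\dots,h_i$. Since $Y$ is projective of
dimension $\nu$, some $e\in Y$ passes through all the $h_i$. By (\ref{T}),
$L_\nu\subset e$. We have $\dim L_1=m+1$, and
\begin{equation}\label{pal}
\dim L_{i+1}\ge\dim L_i+2\qquad\text{unless }L_{i+1}=\C^r .
\end{equation}
Indeed, if the dimension grows by at most one, the projection of $\Gamma$ from
$L_i$ has zero differential at a general point. The projection is then
constant, so $\Gamma$ lies in $L_{i+1}$. It follows that
$r-1\ge m+1+2(\nu-1)$. We collect these facts.

\medskip\noindent{\bf II.} {\it For the family (\ref{many}), the set $S$ is a
countable union of irreducible algebraic varieties. Let $Z\subset S$ be any
irreducible variety of dimension $d\ge1$. Then
\[
d\le\frac{r+1}{2}.
\]
If $d=1$, there is either a symmetry (\ref{sym}) with $0\ne a\in K[Z]$ or a
solution $u\in K(Z)$. If $d\ge2$, there is no such symmetry, there is exactly
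one solution $u\in K(Z)$, and $2d\le r+2-m$.}\medskip

For instance, $f=V_0+\lambda V_1+e^\lambda V_2$ is integrable for at most
countably many $\lambda$, for any $V_0$ and any linearly independent
$V_1,V_2$. Also, $S$ never contains an affine plane: there $k=1$ in
(\ref{lead}), while case (b) requires $k$ to be even.

The bounds in II are attained. Consider, with independent variable $z$,
\begin{equation}\label{hs}
f=\frac{c(z)}{B(z)^2},\qquad \deg c\le2\nu,\qquad \deg B\le\nu+2 .
\end{equation}
Here $B\ne0$ is a fixed polynomial, and the $r=2\nu+1$ coefficients of $c$ are
the parameters. These are the Heine--Stieltjes equations
\cite[\S6.8]{sze} in normal form, together with their confluent cases. Let
$B_*$ be the coefficient of $z^{\nu+2}$ in $B$, and put
$G=B_*z^{\nu+1}+G_0$ with $\deg G_0\le\nu$. Then $u=G/B$ solves (\ref{ric}) for
\[
c=G^2+BG'-B'G,
\]
in which the terms of degrees $2\nu+2$ and $2\nu+1$ cancel. The differential
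of the map $G_0\mapsto c$ is injective when $G_0$ is a large constant. So the
image has dimension $d=\nu+1=(r+1)/2$. Adjoining the functions
$e^z,e^{z^2},\dots,e^{z^{m-1}}$ to the $V_j$ gives $2d=r+2-m$ for any $m$. In
particular, the value $\lfloor(r+1)/2\rfloor$ is attained for every $r\ge3$.

It remains to show that (\ref{hs}) is the only extremal family. Let
$r=2\nu+1$ with $\nu\ge1$, and let $Z\subset S$ have dimension $\nu+1$. By II,
$m=1$, so $\Gamma$ is a curve in $\PP^{2\nu}$. We first find its degree.

The space $L_\nu$ is now a hyperplane $e\in Y$. The map
$(h_1,\dots,h_\nu)\mapsto e$ has finite fibres, so it is dominant. A general
such $e$ misses the finite set $\Gamma\setminus\Gamma^0$. Indeed, (\ref{pal})
applied with a fixed point as the initial space shows that this point and
$\nu$ general tangent lines span $\C^r$. So $e$ is tangent to $\Gamma$ at
every point $h$ of $e\cap\Gamma$. Let $e$ move in $Y$. Differentiating
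$e(h)=0$ and using the tangency gives $\dot e(h)=0$. Thus all points of
$e\cap\Gamma$ are annihilated by the tangent space to the cone over $Y$, which
has dimension $\nu+1$. They therefore lie in the span of $h_1,\dots,h_\nu$.

By the general position theorem \cite[Chapter III, \S1]{acgh}, the span of
$\nu$ general points of a nondegenerate irreducible curve in $\PP^{2\nu}$
contains no other point of the curve. So $e\cap\Gamma=\{h_1,\dots,h_\nu\}$.
The intersection multiplicity at $h_i$ is exactly two. Indeed, projection from
the other $\nu-1$ tangent lines maps $\Gamma$ onto a plane curve that is not a
line, and a general point is neither a ramification point nor mapped to a
flex. Hence $\deg\Gamma=2\nu$, and $\Gamma$ is a rational normal curve.

Let $z$ be any generator of $\C(\Gamma)\subset K_0$. The span of
$V_1,\dots,V_r$ consists of the functions $\rho\,c(z)$ with $\deg c\le2\nu$
and a fixed $\rho$. Every component $Y$ is the variety of perfect squares $c$.
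The Liouville transformation
\begin{equation}\label{liou}
z=z(x),\qquad u=z'\tilde u-\frac{z''}{2z'}
\end{equation}
preserves the form (\ref{ric}). We drop the tilde, and from now on the prime
denotes $d/dz$. The family becomes
\[
f=\frac{T(z)+c(z)}{B(z)^2}.
\]
On a small disc $U\not\ni0$ we may assume that $T$ and $B$ are holomorphic,
that $B$ has no zeros, and that the generic solution $u$ is a quotient of two
elements of $\mathcal O(U)\otimes\C[Z]$. We shall prove that $B$ and $T$ are
polynomials.

In the chart of $\PP^r$ where the top coefficient of $c$ is nonzero, we use
coordinates $(t,q,\kappa)$ defined by
\[
c=(q^2+\kappa)/t,\qquad q\text{ monic of degree }\nu,\qquad \deg\kappa<\nu .
\]
Here $\bar Z\cap\{t=0\}=\{t=0,\ \kappa=0\}$. So near every point $(0,q,0)$ the
variety $\bar Z$ is a finite branched covering of the $(t,q)$-space.
Consequently
\begin{equation}\label{tr}
\parbox{0.8\textwidth}{\it symmetric polynomials in the values of a
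coefficient of $\kappa$ on the sheets are holomorphic in a neighbourhood of
the whole hyperplane $t=0$.}
\end{equation}

Let $q$ vary near a general polynomial $q_0$ whose roots are simple and lie in
$U$. Denote the roots of $q$ by $s_1,\dots,s_\nu$. There the covering is
unramified off $t=0$. So on each sheet $\kappa$ is a convergent Puiseux series
in $t$, with coefficients holomorphic in $q$. The same holds for $u$ when $z$
lies on small circles around the $s_i$, chosen to avoid the zeros of the
leading coefficient of its denominator. Put $P=q/B$, and choose the sign of
$\tau=t^{-1/2}$ on each sheet so that
\[
u=\tau P+\sum_{\alpha<1}u_\alpha\tau^\alpha,\qquad
c=\tau^2q^2+\sum_{\alpha<2}\gamma_\alpha\tau^\alpha,\qquad
\deg\gamma_\alpha<\nu .
\]
The $u_\alpha$ are determined recursively by (\ref{ric}), and their only poles
in $U$ are the $s_i$. We now apply the residue argument familiar from WKB
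quantization. For fixed parameters, every pole of $u$ in $U$ has residue $1$.
So the integral of $u\,dz/2\pi i$ over the $i$th circle is an integer
$k_i\ge0$, which is constant by continuity. Hence
\begin{equation}\label{res}
\operatorname{res}_{s_i}u_0=k_i,\qquad
\operatorname{res}_{s_i}u_\alpha=0\quad(\alpha\ne0).
\end{equation}

If $\alpha$ were the largest non-integer exponent in $u$, then (\ref{ric})
would give $u_\alpha=\gamma_{\alpha+1}/2Bq$. By (\ref{res}), the polynomial
$\gamma_{\alpha+1}$ would have $\nu$ roots, and so $u_\alpha$ would vanish.
Thus only integer exponents occur, and (\ref{ric}) gives
\begin{equation}\label{wkb}
u_0=\frac{\gamma_1}{2Bq}-\frac{P'}{2P},\qquad
2Pu_{-1}=\frac{T+\gamma_0}{B^2}-u_0'-u_0^2 .
\end{equation}
The first condition in (\ref{res}) now becomes
\begin{equation}\label{g1}
\frac{\gamma_1}{q}=\sum_{i=1}^\nu\frac{(2k_i+1)B(s_i)}{z-s_i}.
\end{equation}
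In particular $\gamma_1\ne0$, so each local branch of $\bar Z$ at $(0,q_0,0)$
consists of the two sheets $\pm\tau$. Let $\Sigma_1$ and $\Sigma_0$ be the
sums of $\gamma_1$ and $\gamma_0$ over these branches.

We claim that $\Sigma_1$ depends polynomially on $q$. The branches correspond
to the points above $q_0$ of the divisors $D$ at infinity. Fix $z_0$ on one of
the circles. The coefficients of $u(z_0)\kappa/P(z_0)$ are rational functions
on $Z$, and their restrictions to $D$ are the coefficients of $\gamma_1$. So
$\Sigma_1$ is a sum of traces from the fields $\C(D)$, and it is rational in
$q$. Next, let $\kappa_j$ be a coefficient of $\kappa$. By (\ref{tr}), the
elementary symmetric functions of the values of $\kappa_j^2/t$ are meromorphic
near $t=0$, with poles at most along $t=0$. They are bounded near $q_0$, so
they have no poles. The restriction of $\kappa_j^2/t$ to $D$ is the square of
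the corresponding coefficient of $\gamma_1$. Therefore $\Sigma_1$ is locally
bounded on the whole $q$-space, and it is a polynomial.

By (\ref{g1}), $\Sigma_1(s_1)$ is a positive integer multiple of
$B(s_1)\prod_{j>1}(s_1-s_j)$. So $B$ is a rational function with poles among
$s_2,\dots,s_\nu$. These points can be moved, so \emph{$B$ is a polynomial.}

To treat $T$, let $\mathcal A$ be the $\C$-algebra generated by the $s_i$ and
the $(s_1-s_j)^{-1}$, $j>1$. Put $\beta=B(s_1)$ and $z=s_1+\beta\xi$. Since
$B$ is a polynomial, $B/\beta\in1+\xi\mathcal A[[\xi]]$. Hence
$P=q'(s_1)\,\xi\omega$ with $\omega\in1+\xi\mathcal A[[\xi]]$. By (\ref{wkb})
and (\ref{g1}), the series $\eta=\beta u_0$ lies in
$\xi^{-1}\mathcal A[[\xi]]$. The condition
$\operatorname{res}_{s_1}u_{-1}=0$ therefore reads
\begin{equation}\label{g0}
T(s_1)+\gamma_0(s_1)=\operatorname{res}_{\xi=0}
\frac{\eta_\xi+\eta^2}{\xi\omega}\in\mathcal A .
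\end{equation}
The sum of $\kappa$ over all sheets vanishes at $t=0$. By (\ref{tr}), the sum
of $\kappa/t$ is then holomorphic near $t=0$, where its value is $2\Sigma_0$.
So $\Sigma_0$ is entire in $q$. Summing (\ref{g0}) over the branches shows
that $T$ extends to a meromorphic function on $\C$ with poles among
$s_2,\dots,s_\nu$. As before, it follows that \emph{$T$ is entire.}

Finally, the generator $z$ was arbitrary. Replacing it by $1/z$ replaces $B$
and $T$ by $z^{\nu+2}B(1/z)$ and $z^{2\nu}T(1/z)$, so these are entire too.
Hence $\deg B\le\nu+2$, and $T$ is a polynomial of degree at most $2\nu$. A
translation of the parameters removes $T$, and we arrive at (\ref{hs}). This
proves the last statement.

\medskip\noindent{\bf III.} {\it Let $r=2\nu+1\ge3$. The family (\ref{many})
is integrable by quadratures on a variety of dimension $(r+1)/2$ if and only
if a transformation (\ref{liou}) and an affine change of the parameters bring
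it to the Heine--Stieltjes form (\ref{hs}).}\medskip

In particular, for $r\ge3$ the set $S$ contains an algebraic hypersurface only
if $r=3$ and the family is (\ref{hs}) with $\nu=1$. Regard $B$ as a binary
cubic. According as it has three, two or one distinct roots on $\PP^1$, the
family is that of the hypergeometric, the Whittaker or the Weber equation.

\end{document}
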